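\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\Cc}{\mathsf{C}}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Evolving laws and local energy creation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the constants of Nature depend on global clocks dual to other constants, a homogeneous Universe gains energy at a rate set by a Poisson bracket between the matter and gravity Hamiltonians. Beyond homogeneity this has been thought to cost the local Hamiltonian constraint, leaving an extra degree of freedom and a formula that holds only on average. We show that there is another branch. With a freely varied lapse, the constraint survives on leaves whose regions all drive the clocks in the same direction, and there the formula holds point by point. We then take gravity and scalar fields with a common varying speed of light and a varying vacuum energy, mass or self-coupling. For any number of clocks, we prove that the full nonlinear initial value problem is locally well posed on an open set of data without symmetry. If the speed of light depends on the clock dual to the coupling, it need only have bounded variation, so sharp steps acquire a unique meaning. The theory has the same local data as General Relativity and leaves no dust behind. Finally, topology fixes the sign of the effect. Unless space admits positive scalar curvature, a falling speed of light can only deposit energy in the varying coupling, and the deposit obeys a sharp lower bound set by the Yamabe invariant. The Friedmann result is the case of least production.
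\end{abstract}

\maketitle

\section{Introduction}

Wheeler described time in General Relativity as ``many-fingered''~\cite{MTW}: a spatial slice can be pushed forward by a different amount at each point, and there is one Hamiltonian constraint for each point. In this paper we ask whether these constraints can coexist with another of his ideas, the mutability of physical law, and what follows for the creation of energy if they can.

A Hamiltonian setting for mutable laws was given by Magueijo~\cite{Mag}. Some constants, $\bm\alpha$, are paired with global clocks $\bm T$, as $\Lambda$ is paired with 4-volume in unimodular gravity~\cite{HT}. Other constants, $\bm\beta$, are functions of these clocks. The main result of~\cite{Mag} is a formula for the energy produced in a homogeneous and isotropic Universe, which recovers and refines early varying speed of light (VSL) cosmology~\cite{AM}. It shows that evolution is fertile when a gravity parameter follows a matter clock, or the reverse, and sterile otherwise.

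Inhomogeneity was taken up in~\cite{BH,Mach,DM,NG}. There the foliation is fixed in advance, and evolution destroys the local Hamiltonian constraint. The lapse is then restricted to $N=N(t)$, a third gravitational degree of freedom appears, and it persists as an effective form of matter once the laws have settled. The most general production formula that we know of, due to Bassani and Magueijo~\cite{BM}, belongs to this projectable branch. It reproduces the pattern of~\cite{Mag} only after integration over a whole leaf.

Here we keep the lapse local and let the equations choose the leaves. The formula of~\cite{Mag} then holds at each point (Section~\ref{general}). For a class of theories containing both fertile combinations, we prove that the resulting nonlinear equations are well posed and carry no extra mode (Section~\ref{ivp}). We also find a sign rule and a sharp bound for the energy created, which have no counterpart on the projectable branch (Section~\ref{cosmo}).

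Several ingredients have precedents. Lin and Mukohyama~\cite{LM} showed, by counting constraints, that prescribed time-dependent coefficients in the vacuum ADM action can generate a tertiary constraint which removes the scalar graviton. This anticipates our slicing condition in vacuum, and similar mechanisms operate in cuscuton theories~\cite{cusc,extcusc}. Leaves of prescribed scalar curvature are studied in~\cite{Reilly,Gerhardt,BBZ}. Curvature energies combined with an elliptic lapse are familiar from maximal and constant mean curvature slicings~\cite{CK,ACY}, and the Yamabe invariant was brought into Hamiltonian cosmology by Fischer and Moncrief~\cite{FM}. What we add is the pointwise production law, the existence theorem with evolving and possibly discontinuous laws, and the bound on created energy.

\section{A stage for inhomogeneous evolution}\label{stage}

\subsection{Global clocks and a local lapse}

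Let space be a closed, connected, oriented 3-manifold $\Sigma$, with metric $h_{ij}$, connection $D_i$, scalar curvature $R$ and volume element $dv=\sqrt h\,d^3x$. We set $8\pi G=1$ unless stated otherwise. Once its pure gauge parts are removed, the action of~\cite{Mag} reads
\begin{align}
S&=\int dt\Big[\alpha_I\dot T^I+\int_\Sigma d^3x\,(\pi^{ij}\dot h_{ij}+p_\phi\dot\phi)-H\Big],\nn\\
H&=\int_\Sigma d^3x\,(N\Ham+N^i\Ham_i),\label{action}
\end{align}
where $\phi$ stands for the matter fields. The density $\Ham$ depends on the global variables $z^A=(T^I,\alpha_I)$, directly and through $\bm\beta(\bm T)$. The Poisson bracket is the sum of the usual local part and a global part,
\be
\{F_1,F_2\}_\gl=\frac{\partial F_1}{\partial T^I}\frac{\partial F_2}{\partial\alpha_I}-\frac{\partial F_1}{\partial\alpha_I}\frac{\partial F_2}{\partial T^I}.
\ee
Our clocks are extensive and have the opposite sign to those of~\cite{Mag}, so that the clock dual to $\rho_\Lambda$ is the 4-volume itself.

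We make the same structural assumptions as~\cite{DM,BM}. At frozen $z$ the constraints close under the local bracket. The momentum constraint $\Ham_i$ does not contain $z$. Finally $\Ham=\Ham_G+\Ham_M$, and at frozen $z$ the matter energy $\Ham_M$ changes only through flux and work. The rate at which energy is created, per unit coordinate volume and time, is then
\be\label{Qdef}
\Q(x)=\dot z^A\partial_A\Ham_M(x)=\{\Ham_M(x),H\}_\gl .
\ee
In a Friedmann Universe $\Q=a^3[\dot\rho+3(\dot a/a)(\rho+p)]$.

We depart from~\cite{DM,BM} in one respect: we vary $N(t,x)$ freely, so that $\Ham(x)=0$ at every point. The two prescriptions agree in minisuperspace and define different theories away from it.

\subsection{The obstruction}

The local bracket of $\Ham(x)$ with $H$ vanishes on the constraints. The constraint is therefore preserved if and only if
\be\label{obstruction}
\{\Ham(x),H\}_\gl=\dot z^A\partial_A\Ham(x)=0\quad\text{for all }x .
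\ee
This condition appears in~\cite{BH,DM}, where its failure on a given foliation is the reason for abandoning the constraint. It does fail on a generic leaf. However, it is one equation per point, and a leaf is specified by one function per point. We can try to solve it for the leaf.

\section{Leaves selected by evolution}\label{leaves}

\subsection{Pure unimodular VSL}

The simplest model in~\cite{Mag} has $\alpha=\rho_\Lambda$ and $c_g=c_g(T)$. Without symmetry, and without other matter, its Hamiltonian density is
\be
\Ham=\mathcal K+\sqrt h\left(\rho_\Lambda-\tfrac12c_g^2R\right),
\ee
with $\mathcal K=2(\pi^{ij}\pi_{ij}-\tfrac12\pi^2)/\sqrt h$. The global equations are $\dot T=\int N\,dv$ and $\dot\rho_\Lambda=\frac12\langle R\rangle\,dc_g^2/dt$, where $\langle R\rangle$ is the mean of $R$ with weight $N\,dv$. Hence
\be
\{\Ham(x),H\}_\gl=\tfrac12\sqrt h\,\big(\langle R\rangle-R(x)\big)\frac{dc_g^2}{dt}.
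\ee
The speed of light can change with the constraint intact precisely on leaves of constant scalar curvature. On them $d\rho_\Lambda=\frac12R\,dc_g^2$, which is the formula of~\cite{AM,Mag} with $6k/a^2$ replaced by $R$. The leaves need not be homogeneous, since only the trace of their Ricci tensor is restricted.

\subsection{Matter clocks and gravity clocks}\label{class}

Now add scalar fields $\phi$, with sums over their components implied, and define
\be
\Rr_{ij}=R_{ij}-D_i\phi D_j\phi,\qquad \Rr=R-|D\phi|^2 .
\ee
We consider the theories
\begin{align}
\Ham&=\mathcal K+\frac{p_\phi^2}{2\sqrt h}+\sqrt h\left(V-\tfrac12\,s(z)\,\Rr\right),\nn\\
V&=V_0(\phi)+g(z)\,w(\phi).\label{Hclass}
\end{align}
Here $s=c^2>0$ is the squared speed of light, common to matter and gravity, and $V_0$ and $w$ are smooth, with $w>0$ on the range of the fields. The coupling $g$ is the vacuum energy if $w=1$, and a mass or self-coupling for other choices. At frozen $z$ this is the Einstein--scalar system with a rescaled time, so our assumptions hold.

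The functions $s(z)$ and $g(z)$ are arbitrary, as is the number of clocks. Taking $g=\alpha$ and $s=s(T)$ puts the speed of light on a matter clock. Taking $s=\alpha$ and $g=g(T)$ puts a matter parameter on a curvature clock. An overall factor $f(z)>0$ in $\Ham$ can be absorbed into $N$. Thus the dynamics of pure gravity with a varying $\kappa=8\pi G$, including Ricci clocks, is also covered, with $f=\kappa$, $s=c_g^2/\kappa^2$ and $g=\rho_\Lambda/\kappa$. Our statements about energy in these theories refer to $f=1$.

Condition (\ref{obstruction}) becomes $\dot g\,w=\frac12\dot s\,\Rr$. If $\dot s=0$ it forces $\dot g=0$. So on any leaf where the laws change,
\be\label{slicing}
\Rr=\lambda\,w(\phi)
\ee
for some number $\lambda$. Conversely, suppose that (\ref{slicing}) holds. Then $\partial_A\Ham=\sqrt h\,w\,(\partial_Ag-\frac12\lambda\,\partial_As)$. Introduce a time $\tau$ by $d\tau=dt\int Nw\,dv$, and denote $\tau$ derivatives by primes. The global equations are
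\be\label{zeq}
z'=\{z,g\}_\gl-\tfrac12\lambda\,\{z,s\}_\gl ,
\ee
and in particular
\be\label{sg}
s'=\{s,g\}_\gl,\qquad g'=\tfrac12\lambda\,s' .
\ee
Thus (\ref{obstruction}) holds, whatever the lapse. All the inhomogeneity of the Universe reaches the clocks through the single number $\lambda$.

\section{General formula}\label{general}

\subsection{Synchronized leaves}

These examples share a feature that makes sense for any theory of the form (\ref{action}). We call a leaf \emph{synchronized} if there are a density $m(x)$ and numbers $n_A$ such that
\be\label{sync}
\partial_A\Ham(x)=m(x)\,n_A\quad\text{for all }A\text{ and }x .
\ee
Every region then pushes the global variables along the same line in $z$-space. Setting $\nu=\int Nm\,d^3x$, we have $\partial_AH=\nu\,n_A$. The gradients of $\Ham(x)$ and $H$ are parallel, so (\ref{obstruction}) holds by antisymmetry of the bracket.

With a single clock and $\dot z\ne0$, synchronization is also necessary, because two vectors in a plane have zero symplectic product only if they are parallel. For (\ref{Hclass}) we have just seen that it is necessary whenever the laws change, for any number of clocks.

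On a synchronized leaf $m(x)\,\partial_AH=\nu\,\partial_A\Ham(x)$. Multiplying (\ref{Qdef}) by $m$ therefore gives
\be
m\,\Q=\nu\,\{\Ham_M(x),\Ham(x)\}_\gl=\nu\,\{\Ham_M(x),\Ham_G(x)\}_\gl .\nn
\ee
If the clocks enter through $\bm\beta(\bm T)$, then wherever $m\neq0$
\be\label{main}
\boxed{\Q=\frac{\nu}{m}\sum_{IK}\frac{\partial\beta_K}{\partial T^I}
\left(\frac{\partial\Ham_M}{\partial\beta_K}\frac{\partial\Ham_G}{\partial\alpha_I}
-\frac{\partial\Ham_M}{\partial\alpha_I}\frac{\partial\Ham_G}{\partial\beta_K}\right)}
\ee
with all the densities evaluated at the same point. In a Friedmann Universe $\nu/m$ is the lapse times the comoving volume, and (\ref{main}) reduces to the general formula of~\cite{Mag}, with the matter--gravity coupling $\alpha_3$ of that paper held fixed.

\subsection{General pattern}

On the projectable branch, $\Q$ also contains the term $\{\Ham_M(x),H_M\}_\gl$, which vanishes only after integration~\cite{BM}. A matter parameter on a matter clock is then sterile on average, but it creates energy in some places and destroys it in others. By (\ref{main}), on synchronized leaves the sterile combinations are sterile at every point.

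For the theories (\ref{Hclass}) the result is explicit. In the time $\tau$ we have $\Q=\sqrt h\,(\frac12s'|D\phi|^2+g'w)$, so (\ref{slicing}) and (\ref{sg}) give
\be\label{Qclass}
\Q=\tfrac12\sqrt h\;R(x)\,\{s,g\}_\gl .
\ee
Energy is created or destroyed at $x$ if and only if the two couplings fail to commute and $R(x)\neq0$. The part deposited in the term $gw$ has density
\be\label{deposit}
w\,dg=\tfrac12\,\Rr\,ds ,
\ee
and the remainder is the change in the gradient energy of the scalars.

\section{The initial value problem}\label{ivp}

All this would be empty if (\ref{slicing}) could be maintained only in symmetric space-times. We now show that it can be maintained on an open set of solutions.

\subsection{The lapse equation}

We use the time $\tau$ and zero shift. Let $u=p_\phi/\sqrt h$, let $K_{ij}$ be the extrinsic curvature, and put
\be
P^{ij}=Kh^{ij}-K^{ij}=-2\pi^{ij}/\sqrt h .
\ee
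The local Hamilton equations are computed at fixed $z$, so they contain no derivatives of $s$ or $g$. On the constraints they read
\begin{align}
h_{ij}'&=2NK_{ij},\qquad \phi'=Nu,\nn\\
K_{ij}'&=sD_iD_jN-Ns\,\Rr_{ij}\nn\\
&\quad-N\left(KK_{ij}-2K_{ik}K^k{}_j-Vh_{ij}\right),\nn\\
u'&=sD^i(ND_i\phi)-N(Ku+V_{,\phi}).\label{evol}
\end{align}
It is useful to trade $g$ for $\gamma=g-\frac12\lambda s$. The Hamiltonian, momentum and slicing constraints become
\begin{align}
K^2-K_{ij}K^{ij}&=u^2+2V_0+2\gamma w,\nn\\
D_jP^{ij}&=-uD^i\phi,\qquad\Rr=\lambda w,\label{constraints}
\end{align}
and none of them contains $s$.

The standard variation of the scalar curvature gives
\begin{align}
R'&=-2NK^{ij}R_{ij}-2D_iD_j(NP^{ij}),\nn\\
(|D\phi|^2)'&=-2NK^{ij}D_i\phi D_j\phi+2D^i\phi\,D_i(Nu).\nn
\end{align}
By the momentum constraint,
\be
D_iD_j(NP^{ij})=D_i(P^{ij}D_jN)-D_i(NuD^i\phi).\nn
\ee
The terms in $D_i(Nu)$ cancel in the difference $R'-(|D\phi|^2)'$, leaving
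\be\label{identity}
(\Rr-\lambda w)'=2LN-\lambda'w,
\ee
where
\begin{align}
LN&=-D_i(P^{ij}D_jN)+UN,\nn\\
U&=u\,D^2\phi-K^{ij}\Rr_{ij}-\tfrac12\lambda\,u\,w_{,\phi}.\label{Ldef}
\end{align}
Writing $\lambda'=2\mu$, the preservation of (\ref{slicing}) and the definition of $\tau$ combine into
\be\label{lapse}
\LL(N,\mu)\equiv\Big(LN-\mu w,\ \int Nw\,dv\Big)=(0,1).
\ee
The second equation in (\ref{sg}) is equivalent to $\gamma'=-\frac12\lambda's$. The system is thus closed by
\be\label{lamgam}
\lambda'=2\mu,\qquad\gamma'=-s\mu,\qquad g=\gamma+\tfrac12\lambda s .
\ee
No derivative of $s$ is left in (\ref{evol}), (\ref{constraints}), (\ref{lapse}) and (\ref{lamgam}). We call these equations the \emph{reduced system}.

\subsection{Regular leaves}\label{regular}

Smooth data $(h,K,\phi,u,\lambda,\gamma)$ obeying (\ref{constraints}) are \emph{regular} if:
\begin{enumerate}
\item $P^{ij}$ is definite, so that $L$ is elliptic;
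\item $\LL:H^2\times\mathbb R\to L^2\times\mathbb R$ is invertible;
\item the solution of (\ref{lapse}) has $N>0$.
\end{enumerate}
These are open conditions, and they involve neither $s$ nor its rate of change.

Consider a Friedmann leaf with Hubble rate $\mathsf H\ne0$, and with $w=1$ or $k=0$. Then $L=2\mathsf H(-D^2-3k/a^2)$, a constant lapse solves (\ref{lapse}), and $\LL$ is invertible unless $3k/a^2$ is a nonzero eigenvalue of $-D^2$. This happens only for the round $S^3$, through its dipole modes. All other such leaves are regular.

Regularity does not require the data to be nearly homogeneous. If $P^{ij}$ and $U$ are positive, then $L$ is invertible and $L^{-1}w>0$ by the maximum principle. The data are regular, with $N\propto L^{-1}w$. Moreover, the first condition is automatic if $V\geq0$ and $\lambda<0$. Indeed $K^2-K_{ij}K^{ij}=u^2+2V-s\Rr>0$ in that case, so each eigenvalue of $K^i{}_j$ is smaller than $|K|$ in modulus.

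\subsection{Existence, uniqueness and stability}

For $g=\alpha$ and $s=s(T)$ we have $\tau=T$ up to a constant, so $s(\tau)$ is prescribed and the reduced system is the whole theory. In general it must be coupled to (\ref{zeq}). Both cases are well posed. By a solution we mean one that is Lipschitz in $\tau$ with values in every Sobolev space on $\Sigma$, and that obeys the evolution equations for almost every $\tau$.

\begin{thm}\label{wp}
Let regular data be given at $\tau=0$.

(a) Let $s(\tau)$ have bounded variation and a positive lower bound. The reduced system has a unique solution on an interval $[0,\tau_1]$, and all its leaves are regular. The time $\tau_1>0$ depends only on the data, locally uniformly, and on bounds for $s$, $1/s$ and the total variation of $s$. Subject to these bounds, the solution depends continuously on the data in $C^\infty$ and on $s$ in $L^1$.

(b) Let $s(z)>0$ and $g(z)$ be smooth functions of any finite number of clocks and their duals, and let $z(0)$ satisfy $g=\gamma+\frac12\lambda s$. The reduced system coupled to (\ref{zeq}) has a unique solution for a short time, depending continuously on the data. It solves all the equations of the action (\ref{action}), including the local constraints.
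\end{thm}

The proof is in Appendices~\ref{estimates} and~\ref{construction}. Its main difficulty is that $L$ contains the Ricci tensor. The lapse is therefore one derivative rougher than in constant mean curvature slicing, and $D_iD_jN$ is not a lower order term in (\ref{evol}). We get around this by estimating the curl of $K_{ij}$, from which the third derivatives of $N$ drop out. The solutions are then built as limits of Universes whose laws change in small steps, so the constraints hold exactly at every stage.

\subsection{What evolution leaves behind}

While the laws are fixed, (\ref{slicing}) is only a choice of slicing, and the solution is an ordinary Einstein--scalar space-time. Take a solution with regular leaves on a compact interval of $\tau$, with $s$ constant near both ends, for example one of the Friedmann models above. Now perturb the incoming Einstein--scalar solution, along with its global variables, in any sufficiently small smooth way.

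By the implicit function argument of Appendix~\ref{construction}, the perturbed space-time contains exactly one nearby leaf obeying (\ref{slicing}) at the initial value of $\tau$. This leaf is regular by openness. Finitely many applications of Theorem~\ref{wp} carry it across the interval, where it emerges as another Einstein--scalar solution. The same argument applies backwards in time.

Evolution therefore defines a locally one-to-one and onto map between incoming and outgoing solutions of General Relativity. The local data are those of the two gravitons and the scalars. Since $\Ham=\Ham_i=0$ throughout, the effective matter of~\cite{Mach,DM,NG} is absent.

\section{Inhomogeneous cosmogonies}\label{cosmo}

\subsection{Sharp transitions}

The scenarios of~\cite{Mag} use step functions. Let $g=\alpha$, and let $s(T)$ jump at $T_\star$. By Theorem~\ref{wp}(a), the fields $h,K,\phi,u$ and the numbers $\lambda,\gamma$ are continuous there. The space-time consists of two Einstein--scalar solutions joined along a leaf obeying (\ref{slicing}), with
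\be\label{jump}
\Delta g=\tfrac12\lambda\,\Delta c^2,\qquad\Delta\rho(x)=\tfrac12R(x)\,\Delta c^2,
\ee
where $\rho=\Ham_M/\sqrt h$. These junction conditions are exact and nonlinear. By continuity in $L^1$, every family of smoothed steps with the bounds of Theorem~\ref{wp}(a) converges to this same solution. The shape of the smoothing leaves no trace, even if it overshoots.

\subsection{A topological bound}

In a Friedmann model the sign of (\ref{deposit}) is set by $k$. To find what replaces $k$, recall the Yamabe constant of a metric and the Yamabe invariant of a manifold:
\begin{align}
\mathcal Y[h]&=\inf_{\|\psi\|_{L^6}=1}\int\left(8|D\psi|^2+R\psi^2\right)dv,\nn\\
\sigma(\Sigma)&=\sup_h\mathcal Y[h].
\end{align}
We use the following known results.
\begin{itemize}
\item $\sigma>0$ if and only if $\Sigma$ admits a metric with $R>0$. This happens exactly for connected sums of spherical space forms and copies of $S^2\times S^1$~\cite{SY,GL,Perelman}.
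\item $\sigma(T^3)=0$. If $\Sigma$ admits a metric of curvature $-1$ and volume $v$, then $\sigma=-6v^{2/3}$~\cite{Perelman,Anderson}.
\item The infimum $\mathcal Y[h]$ is attained by a smooth positive function~\cite{LP}.
\item A metric of constant scalar curvature with $R\,{\rm Vol}^{2/3}=\sigma\le0$ is Einstein~\cite{Schoen,Anderson}.
\end{itemize}

Suppose $\sigma\le0$, and take any leaf obeying (\ref{slicing}). Because $w>0$, the function $\Rr$ has the sign of $\lambda$ everywhere. If $\lambda$ were positive we would have $R\geq\Rr>0$, which is impossible. So $\Rr\le0$. With $\psi$ the minimizer, H\"older's inequality gives
\begin{align}
\sigma\ge\mathcal Y[h]&=\int\left(8|D\psi|^2+|D\phi|^2\psi^2-|\Rr|\psi^2\right)dv\nn\\
&\ge-\int|\Rr|\psi^2dv\ \ge\ -\|\Rr\|_{L^{3/2}} .\nn
\end{align}
Equality throughout forces $\psi$ and $\phi$ to be constant. Then $R=\lambda w$ is constant and $R\,{\rm Vol}^{2/3}=\sigma$. The metric is therefore Einstein, which in three dimensions means constant curvature. Conversely, flat and hyperbolic leaves with uniform $\phi$ give equality. Combining this with (\ref{deposit}), we have proved the following, with no assumption of regularity or of small inhomogeneity.

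\begin{thm}\label{top}
Let $\sigma(\Sigma)\le0$. In any theory (\ref{Hclass}), on any leaf where $c$ changes, $dg/dc^2\le0$ and
\be\label{bound}
\boxed{\left\|\,w\,\frac{dg}{dc^2}\right\|_{L^{3/2}}\ \ge\ \tfrac12\,|\sigma(\Sigma)|}
\ee
Equality holds if and only if $h$ has constant curvature and $\phi$ is uniform. In particular, a decrease of $c$ deposits strictly positive energy at every point, unless the leaf is flat and $\phi$ is uniform.
\end{thm}

For $w=1$ and hyperbolic topology, define a scale factor by ${\rm Vol}=a^3v$ on the transition leaf. Restoring $G$, a downward step in $c$ gives
\be\label{milne}
\Delta\rho_\Lambda\ \ge\ \frac{3\,|\Delta c^2|}{8\pi G\,a^2}.
\ee
The right hand side is the $k=-1$ result of~\cite{Mag}. The homogeneous calculation is thus a lower bound, and at fixed volume any inhomogeneity in the leaf's metric or in $\phi$ increases the yield. For instance, the compact Milne Universe has regular leaves. Every vacuum space-time close enough to it can pass through the step, and emerges with at least the vacuum energy (\ref{milne}).

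\subsection{Flat Universes revisited}

In minisuperspace a $k=0$ Universe produces nothing when $c$ changes. Theorem~\ref{top} shows that this is exceptional: on $T^3$, a falling $c$ deposits energy on every leaf except the flat ones with uniform $\phi$.

As an illustration, take vacuum gravitational waves, $h_{ij}=a^2(\delta_{ij}+e_{ij})$, with $e_{ij}$ transverse and traceless at first order. Since $R$ is constant it equals its mean, which at second order is $-\overline{(\partial_ke_{ij})^2}/4a^2$. To that order (\ref{jump}) gives
\be
\Delta\rho_\Lambda=-\frac{\Delta c^2}{8a^2}\,\overline{(\partial_ke_{ij})^2}.
\ee
The vacuum receives the gradient energy that the waves lose as they slow down.

There is no such sign rule on the projectable branch. There $\dot\rho_\Lambda$ is proportional to $\int R\,dv$, which takes both signs on $T^3$. It is negative for the waves above, but equals $8\int|\partial\psi|^2d^3x$ for $h_{ij}=\psi^4\delta_{ij}$. The sign rule is a consequence of the local constraint.

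\section{Conclusions and outlook}

Must a Universe give up its local Hamiltonian constraint in order to change its laws? We have shown that it need not, provided that the change takes place on synchronized leaves. On this branch the production formula of~\cite{Mag} holds point by point. For the theories (\ref{Hclass}) the nonlinear dynamics is well posed near any regular leaf, and General Relativity is recovered exactly when evolution stops. The role played by $k$ in minisuperspace passes to the topology of space.

These results have limits. Equation (\ref{main}) is general, but we have proved existence only for scalar matter with two independent varying couplings, on closed spaces, and only while the leaves stay regular. The round $S^3$ and moments of time symmetry are excluded, and we do not know whether regular leaves survive gravitational collapse. Bimetric models are outside our assumptions, because for $c_m\ne c_g$ the local brackets produce $c_g^2\Ham^G_i+c_m^2\Ham^M_i$, which is not a constraint. Nor do we claim that the projectable branch is inconsistent. It is a different completion of the same homogeneous cosmology.

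The two branches make different predictions. One leaves an effective dark matter, whose distribution records the past evolution of the laws. The other leaves none, and ties the sign of the created energy to the sign of $dc^2$. Extending Theorem~\ref{wp} to fluids and gauge fields would allow them to be compared in a realistic hot Big Bang.

\appendix

\section{Estimates}\label{estimates}

In this Appendix we estimate solutions of the reduced system. Fix a background metric on $\Sigma$, with connection $\nabla$ and Sobolev norms $\|\cdot\|_m$. Let $(\curl X)_{ij}=\epsilon_i{}^{kl}D_kX_{lj}$, and let $\Cc X$ be its symmetric part. Note that $\Cc(Fh)=0$ for any function $F$. Define
\begin{align}
&E_{ij}=R_{ij}-\tfrac12Rh_{ij},\qquad B=\Cc K,\nn\\
&\chi_{ij}=D_iD_j\phi,\qquad\eta_i=D_iu,\nn
\end{align}
and group the variables as
\be
Y=(h,\nabla h,K,\phi,D\phi,u),\qquad W=(E,B,\chi,\eta).\nn
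\ee
In three dimensions the Riemann tensor is algebraic in $E$ and $h$. We write $M_m=1+\|Y\|_m+\|W\|_m$ for $m\ge3$. The symbol $\OO$ denotes any smooth function of $x$ and of
\be
Y,\ W,\ \nabla K,\ N,\ \nabla N,\ \nabla^2N,\ \lambda,\ \gamma,\ s.\nn
\ee
We use the embedding $H^2\subset C^0$ and the Moser inequalities~\cite{Taylor}
\begin{align}
\|F(X)\|_m&\le C(\|X\|_\infty)\,(1+\|X\|_m),\nn\\
\|[\nabla^m,A]X\|_0&\le C\big(\|\nabla A\|_\infty\|X\|_{m-1}+\|A\|_m\|X\|_\infty\big).\nn
\end{align}

By the momentum constraint,
\be
L=-P^{ij}D_iD_j+uD^j\phi\,D_j+U .\nn
\ee
Written in terms of $\nabla$, its coefficients are algebraic in $(Y,W,\lambda)$. So $\LL$ depends continuously on these variables in the sup norm. We can therefore fix a closed sup-norm ball $\mathcal U$ about the initial $(Y,W,\lambda,\gamma)$ in which $h$ and $P$ are uniformly definite, $\LL^{-1}$ is uniformly bounded and $N$ is uniformly positive. The constants $C_m$ below depend only on $m$, on $\mathcal U$, and on bounds for $s$, $1/s$ and $M_3$.

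\subsection{Elliptic estimates}

The momentum constraint fixes the antisymmetric part of $\curl K$. Together with the gradient of the Hamiltonian constraint in (\ref{constraints}), this gives
\begin{align}
(\curl K)_{ij}&=B_{ij}+\tfrac12\epsilon_{ijk}\,uD^k\phi,\nn\\
P^{ij}D_kK_{ij}&=u\eta_k+(V_{0,\phi}+\gamma w_{,\phi})D_k\phi .\label{Kell}
\end{align}
Regard the left hand sides as a linear operator on a symmetric tensor $X$, with $h$ and $P$ as coefficients. Its symbol at $\xi\ne0$ is injective. Indeed, the first line vanishes only if $\xi_kX_{lj}=\xi_lX_{kj}$, that is, if $X_{ij}=r\,\xi_i\xi_j$ for some $r$. The second line then gives $r\,P^{ij}\xi_i\xi_j=0$, so $r=0$.

The coefficients are bounded in $C^1$ in terms of $M_3$. The $L^2$ elliptic estimate therefore bounds $\|X\|_1$ by the $L^2$ norms of $X$ and of its image. Apply it to $\nabla^mK$ and use the commutator inequality. Since the right hand sides of (\ref{Kell}) are algebraic in $(Y,W,\gamma)$, we obtain $\|K\|_{m+1}\le C_mM_m$.

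For the lapse, the bound on $\LL^{-1}$ controls $\|N\|_2+|\mu|$. As the coefficients of $L$ are bounded in $H^3$, differentiating $LN=\mu w$ once, twice and three times controls $\|N\|_5$, and hence $\|\nabla^2N\|_\infty$. For larger $m$ we use the commutator inequality and induction. The outcome is
\be\label{ell}
\|K\|_{m+1}+\|N\|_{m+2}+|\mu|\le C_mM_m .
\ee
All the arguments of $\OO$ are now bounded in the sup norm, and by $C_mM_m$ in $H^m$. Hence $\|\OO\|_m\le C_mM_m$.

\subsection{Energy estimates}

Equations (\ref{evol}) give $Y'=\OO$ directly, and the time derivative of the connection is also $\OO$. We now treat the four components of $W$.

In three dimensions $E^{ij}=-\frac14\epsilon^{ikl}\epsilon^{jmn}R_{klmn}$. Its variation is
\be
\delta E_{ij}=\tfrac12\epsilon_i{}^{kl}\epsilon_j{}^{mn}D_kD_m\,\delta h_{ln},\nn
\ee
up to products of the curvature with $\delta h$. Insert $\delta h=2NK$. Terms in which a derivative falls on $N$ are $\OO$. In the remaining term, use the first line of (\ref{Kell}), and note that $D(uD\phi)=\OO$. This gives $E'=N\Cc B+\OO$.

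Next, $B'=\Cc(K')+\OO$. The curl of $D_iD_jN$ is a contraction of the curvature with $DN$, so it is $\OO$. The Ricci tensor and $E$ differ by a multiple of $h$, so they have the same image under $\Cc$. All the other terms in $K'$ contribute $\OO$. Thus $B'=-sN\Cc E+\OO$.

The equations for $\chi$ and $\eta$ follow by differentiating those for $\phi$ and $u$, using $D_iD^2\phi=D^j\chi_{ij}-R_{ij}D^j\phi$. Altogether,
\begin{align}
E'&=N\Cc B+\OO,& B'&=-sN\Cc E+\OO,\nn\\
\chi_{ij}'&=ND_{(i}\eta_{j)}+\OO,&\eta_i'&=sND^j\chi_{ij}+\OO.\label{hyp}
\end{align}
This system is symmetric hyperbolic for the norm
\be
|W|_s^2=s|E|^2+|B|^2+s|\chi|^2+|\eta|^2,\nn
\ee
because
\begin{align}
E\cdot\Cc B-B\cdot\Cc E&=D_k(\epsilon^{ikl}E_{ij}B_l{}^j),\nn\\
\chi^{ij}D_i\eta_j+\eta^iD^j\chi_{ij}&=D_i(\chi^{ij}\eta_j).\nn
\end{align}
Define
\be
\mathcal E_m=1+\|Y\|_m^2+\sum_{j\le m}\int|\nabla^jW|_s^2\,dv,\nn
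\ee
where derivative indices are contracted with the background metric and the others with $h$. This is comparable to $M_m^2$.

Apply $\nabla^j$ to (\ref{hyp}). The terms with $j+1$ derivatives of $W$ cancel after integration by parts. The commutators and the $\OO$ terms are controlled by (\ref{ell}) and the Moser inequalities. The explicit weight $s$ changes $\ln\mathcal E_m$ by at most $|d\ln s|$, also at a jump. Hence
\be\label{energy}
\mathcal E_m(\tau)\le\mathcal E_m(0)\exp\left(C_m\tau+{\rm Var}\ln s\right).
\ee

Suppose that the solution lies in $\mathcal U$ and that $\mathcal E_3\le2\,\mathcal E_3(0)\exp({\rm Var}\ln s)$. For $\tau\le1/(2C_3)$, (\ref{energy}) strictly improves this bound. Also $\|Y'\|_2$, $\|W'\|_2$, $|\lambda'|$ and $|\gamma'|$ are bounded, so the solution cannot reach the boundary of $\mathcal U$ before a definite time. By continuity both suppositions hold up to a time $\tau_1$, with the dependence stated in Theorem~\ref{wp}. Then (\ref{energy}) bounds every $M_m$ on that same interval.

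\subsection{Differences}

Take two such solutions, with speeds $s_1$ and $s_2$. Let $\delta$ denote their difference, and put
\be
\mathsf d^2=\|\delta Y\|_0^2+\|\delta W\|_0^2+(\delta\lambda)^2+(\delta\gamma)^2 .\nn
\ee
Subtract the two copies of (\ref{Kell}) and of (\ref{lapse}), keeping the operators of the first solution on the left. The differences of the coefficients are bounded by $C\mathsf d$ in $L^2$. They multiply derivatives of $K$ or $N$ of the second solution, which are bounded in the sup norm. Therefore
\be
\|\delta K\|_1+\|\delta N\|_2+|\delta\mu|\le C\mathsf d,\nn
\ee
and so $\|\delta\OO\|_0\le C(\mathsf d+|\delta s|)$.

Subtracting the two copies of (\ref{hyp}) gives the symmetric system of the first solution, acting on $\delta W$. Its source obeys the same bound, because $\nabla W$ is bounded for the second solution. The equations for $\delta Y$, $\delta\lambda$ and $\delta\gamma$ have sources of this size too. The energy argument with $m=0$ and weight $s_1$ now yields
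\be\label{diff}
\mathsf d(\tau)\le C\Big(\mathsf d(0)+\int_0^\tau|\delta s|\,d\tau\Big),
\ee
where $C$ also depends on ${\rm Var}\ln s_1$. This proves uniqueness. Interpolating with (\ref{energy}) gives continuous dependence in every $H^m$.

\section{Construction of solutions}\label{construction}

\subsection{Fixed laws}

Let $s$ be constant. Regular data obey the Einstein--scalar constraints with $g=\gamma+\frac12\lambda s$. They therefore have a smooth development, which depends continuously on them~\cite{Ringstrom}. In it, use Gaussian coordinates based on the initial leaf, and consider the graphs $t=F(x)$ with $F$ small.

The Hamiltonian constraint holds on each graph and expresses $\Rr[F]$ through the extrinsic curvature. So $\Rr[F]$ contains at most two derivatives of $F$. Let $\tau[F]=\int d^3x\int_0^Fw\sqrt h\,dt$. The map
\be
\Phi(F,\tilde\lambda)=\Big(\tfrac12(\Rr[F]-\tilde\lambda w),\ \tau[F]\Big)\nn
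\ee
is smooth from a neighbourhood of $(0,\lambda)$ in $C^{2,1/2}\times\mathbb R$ to $C^{0,1/2}\times\mathbb R$.

The identity (\ref{identity}) holds for normal displacements $N$ of either sign. It shows that the derivative of $\Phi$ at $(0,\lambda)$ is $\LL(\delta F,\frac12\delta\lambda)$. This is invertible on H\"older spaces, by regularity of the data and Schauder theory~\cite{GT}. The implicit function theorem gives a unique nearby solution $(F_\tau,\lambda_\tau)$ of $\Phi=(0,\tau)$ for small $\tau$. It is smooth by elliptic regularity. Since $\Phi$ depends continuously on the space-time, the same argument gives a unique nearby leaf in every nearby Einstein--scalar solution, as used in Section~\ref{ivp}.

At $\tau=0$ we have $\partial_\tau F=N>0$, so the graphs form a foliation. Carrying coordinates along its normals, and setting $\gamma=g-\frac12\lambda_\tau s$, gives a solution of the reduced system. At the end of any interval of existence within $[0,\tau_1]$, the estimates of Appendix~\ref{estimates} provide a smooth limit that lies in $\mathcal U$. This limit is regular, so the construction can be restarted. The solution therefore extends to $\tau_1$.

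\subsection{Staircases and their limits}

Let $s$ be piecewise constant. At a jump, keep $(h,K,\phi,u,\lambda,\gamma)$ fixed. Neither (\ref{constraints}) nor the definition of regularity involves $s$, so these are regular data for the next value of $s$. The previous construction continues across the jump. The time $\tau_1$ and the bounds (\ref{energy}) depend on the total variation of $s$, but not on the number of jumps.

For a general $s$ of bounded variation, sample it on finer and finer grids. This gives staircases $s_n\to s$ in $L^1$, with no larger range or variation. By (\ref{diff}) and (\ref{energy}) their solutions converge in every $H^m$, uniformly on $[0,\tau_1]$. The lapses converge too, by (\ref{lapse}). The constraints and the time-integrated evolution equations pass to the limit. The limit is Lipschitz in $\tau$, and it lies in $\mathcal U$, so its leaves are regular. This proves Theorem~\ref{wp}(a).

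\subsection{General clocks}

Let $\ell$ bound $|\{s,g\}_\gl|$ on a compact neighbourhood of $z(0)$. Consider the functions $\tilde s$ on $[0,\tau_2]$ with $\tilde s(0)=s(z(0))$ and Lipschitz constant at most $\ell$. They form a complete space in the sup norm.

For each $\tilde s$, part (a) gives $\lambda(\tau)$, and (\ref{zeq}) then gives $z(\tau)$. For small $\tau_2$, $z$ stays in the chosen neighbourhood. By (\ref{sg}), the function $s(z(\tau))$ belongs to the same space. From (\ref{diff}) and Gr\"onwall's inequality,
\be
\sup|\delta\lambda|\le C\tau_2\sup|\delta\tilde s|,\qquad\sup|\delta z|\le C\tau_2\sup|\delta\lambda| .\nn
\ee
So $\tilde s\mapsto s(z(\cdot))$ is a contraction for small $\tau_2$. The same estimates show that its fixed point depends continuously on the data.

At the fixed point, (\ref{sg}) and (\ref{lamgam}) give
\be
\big[g(z)-\tfrac12\lambda\,s(z)\big]'=-\tfrac12\lambda's=\gamma' .\nn
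\ee
The relation $g(z)=\gamma+\frac12\lambda s(z)$ holds initially, and so it holds at all times. The couplings in the local equations are therefore $s(z)$ and $g(z)$, and the constraints $\Ham=\Ham_i=0$ hold. By Section~\ref{class}, (\ref{zeq}) are the Hamilton equations for $z$. This proves Theorem~\ref{wp}(b).

\end{document}
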